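# A short proof of the Danilov–Jurkiewicz formula for basic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida, Krutowski and Panov proved that the basic cohomology ring of the canonical foliation on a complex manifold with a maximal torus action is a face ring modulo linear forms. Their proof uses rational formality, the Eilenberg–Moore spectral sequence, and a reduction to moment-angle manifolds by transverse equivalence. We prove the full theorem without these tools, using only the de Rham homotopy formula, long exact sequences, the Koszul complex of independent linear forms, and the homology of a sphere.

## 1. The theorem

Let $G$ be a compact torus with Lie algebra $\mathfrak g$. Let $\Sigma$ be a finite fan in $\mathfrak g$, nonsingular with respect to the lattice $\ker\exp_G$, with primitive ray generators $\lambda_1,\dots,\lambda_m$. Let $K$ be its underlying simplicial complex and $X$ its toric variety, with torus $G^{\mathbb C}$. All simplicial complexes contain the empty face.

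Let $\mathfrak h\subset\mathfrak g^{\mathbb C}=\mathfrak g\oplus\sqrt{-1}\,\mathfrak g$ be a real subspace on which the imaginary part $\operatorname{Im}\colon\mathfrak g^{\mathbb C}\to\mathfrak g$ is injective. Put
$$\mathfrak f=\operatorname{Im}\mathfrak h,\qquad V=\mathfrak g/\mathfrak f,\qquad n=\dim V,$$
and let $a_i\in V$ be the image of $\lambda_i$. We assume that $\Sigma$ projects isomorphically onto a complete simplicial fan in $V$, not necessarily rational. In particular:

**(F)** The vectors $a_i$, $i\in I$, are linearly independent for each $I\in K$, and $K$ triangulates the sphere $S^{n-1}$.

We also assume that $\exp\mathfrak h$ acts freely and properly on $X$, and set
$$M=X/\exp\mathfrak h .$$
The orbits of $\exp\mathfrak f\subset G$ foliate $M$. A form $\alpha$ is *basic* if $\iota_\xi\alpha=L_\xi\alpha=0$ for all $\xi\in\mathfrak f$. The cohomology of the basic forms is denoted $H^*_{\rm bas}(M)$.

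The *face ring* of $K$ is
$$\mathbb R[K]=\mathbb R[v_1,\dots,v_m]\Big/\Big(\prod_{i\in I}v_i: I\notin K\Big),\qquad \deg v_i=2 .$$

**Theorem** (Ishida–Krutowski–Panov [IKP]). *There is an isomorphism of graded algebras*
$$H^*_{\rm bas}(M)\;\cong\;\mathbb R[K]\Big/\Big(\sum_{i=1}^m u(a_i)\,v_i: u\in V^*\Big).$$

This statement contains both versions proved in [IKP].

* **Maximal torus actions** [IKP, Theorem 5.10]. Suppose $G$ acts effectively by biholomorphisms on a compact connected complex manifold $M$, with $\dim G+\dim G_x=\dim_{\mathbb R}M$ for some $x$. By Ishida's classification [I1], $M$ is equivariantly biholomorphic to a quotient as above, with $\mathfrak h$ a complex subspace. Then $\mathfrak f=\operatorname{Im}\mathfrak h=\operatorname{Re}\mathfrak h$, the foliation is the canonical one, and the $a_i$ are the marked generators of the fan. This covers LVM, LVMB and complex moment-angle manifolds. The classification supplies the fan, so it is already needed to state the theorem. We use it for nothing else.

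* **Smooth moment-angle manifolds** [IKP, Theorem 3.4]. Here $X$ is the complement $U(K)$ of a coordinate subspace arrangement and $\mathfrak h=\sqrt{-1}\,\mathfrak f$. The action is free and proper, with quotient $\mathcal Z_K$ [PU, Theorem 2.2]. Ghost vertices only add variables that vanish in the face ring.

## 2. Previous work and what is new

Battaglia and Zaffran [BZ] computed the basic Betti numbers of LVMB manifolds with shellable fans and conjectured the formula. Ishida [I2] proved it in the transversely Kähler, or polytopal, case. Lin and Yang [LY] gave a symplectic computation of the Betti numbers in that case. The only proof of the full theorem that I know of is the one in [IKP], which is also the source cited in the recent account [KLLM, §1.4].

That proof has three stages.

1. For $\mathcal Z_K$, basic cohomology is compared with Cartan models, and the Cartan model for the whole torus with the Weil model and the Borel construction.
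2. Rational formality of the Borel construction, in a form compatible with the module structure, is combined with the Eilenberg–Moore spectral sequence and Reisner's Cohen–Macaulay theorem.
3. A general $M$ is reduced to some $\mathcal Z_K$ through a classification by marked fans and transverse equivalence.

**What is new is a proof that needs none of these stages.** We work on $M$ itself and adjoin $n$ polynomial variables to its invariant *basic* forms. Mayer–Vietoris shows that the resulting complex has cohomology $\mathbb R[K]$. We then set the variables to zero one at a time. Each quotient map is a homomorphism of differential algebras, so products are preserved automatically and no formality statement is needed. We also prove the one consequence of Reisner's theorem that we use. No lemma of [IKP] and no theorem on equivariant cohomology is assumed.

The individual tools are classical.

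* The complex in Step 3 is a version of the Cartan complex of basic forms of Goertsches and Töben [GT].
* Its computation is modelled on that of the equivariant cohomology of toric varieties; see [BDP].
* The idea of obtaining the ring as a quotient of equivariant cohomology appears in [DJ], and for foliations in [I2] and [IKP].
* Lemma 2 is the usual averaging argument, also used in [I2] and [IKP].
* Lemma 4 follows from Reisner's theorem [R]. The complex in our direct proof is familiar from the theory of piecewise polynomials on fans [Br, BBFK].

## 3. Proof

### Step 1. Each chart retracts onto an orbit

For $I\in K$, let $X_I\subset X$ be the affine toric chart and put $M_I=X_I/\exp\mathfrak h$. These $G$-invariant open sets cover $M$, and
$$M_I\cap M_{I'}=M_{I\cap I'}.$$
Let $G_I\subset G$ be the subtorus with Lie algebra $\mathfrak g_I=\operatorname{span}(\lambda_i:i\in I)$.

**Lemma 1.** *$M_I$ has a smooth $G$-equivariant deformation retraction onto an orbit $G/G_I$.*

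*Proof.* Extend $(\lambda_i)_{i\in I}$ to a lattice basis. Using polar coordinates on the torus factor, we get
$$X_I\cong\mathbb C^I\times (G/G_I)^{\mathbb C}\cong \mathbb C^I\times G/G_I\times\mathfrak g/\mathfrak g_I .$$
The group $G$ acts linearly on the first factor, by translation on the second, and trivially on the third. For $w\in\mathfrak h$, the element $\exp w$ translates the third coordinate by $\operatorname{Im}w$.

By (F) we have $\mathfrak f\cap\mathfrak g_I=0$, so $\operatorname{Im}$ embeds $\mathfrak h$ in $\mathfrak g/\mathfrak g_I$. Let $W$ be a linear complement to its image. The map
$$\mathfrak h\times(\mathbb C^I\times G/G_I\times W)\to X_I,\qquad (w,x)\mapsto \exp(w)\,x,$$
is a diffeomorphism, because $w$ is recovered linearly from the third coordinate. Hence $M_I\cong\mathbb C^I\times G/G_I\times W$ equivariantly. Now scale $\mathbb C^I$ and $W$ to zero. ∎

### Step 2. Invariant forms suffice

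For a $G$-manifold $U$, let $B(U)$ be the differential algebra of $G$-invariant forms annihilated by $\iota_\xi$ for all $\xi\in\mathfrak f$.

**Lemma 2.** *The inclusion of $B(M)$ into the basic forms induces an algebra isomorphism $H^*(B(M))\cong H^*_{\rm bas}(M)$.*

*Proof.* Let $\xi\in\mathfrak g$ be a lattice vector and $\phi_t$ its $1$-periodic flow. Since $G$ is abelian, the operator
$$h\alpha=\int_0^1(1-t)\,\phi_t^*\iota_\xi\alpha\,dt$$
preserves basic forms. Cartan's formula and integration by parts give
$$(dh+hd)\alpha=\int_0^1(1-t)\frac{d}{dt}\phi_t^*\alpha\,dt=\int_0^1\phi_t^*\alpha\,dt-\alpha .$$
So averaging over this circle is chain homotopic to the identity on basic forms. Composing these averages over a lattice basis gives a projection onto $B(M)$ that is chain homotopic to the identity. ∎

### Step 3. Adjoining variables gives the face ring

Let $S=\operatorname{Sym}(V^*)$, with $V^*$ in degree $2$. The contraction $\iota_\xi$, for $\xi\in\mathfrak g$, preserves $B(U)$. On $B(U)$ it anticommutes with $d$ and depends only on the class of $\xi$ in $V$. For dual bases $(e_j)$ of $V$ and $(u_j)$ of $V^*$, set
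$$C(U)=S\otimes B(U),\qquad D=1\otimes d-\sum_{j=1}^n u_j\otimes\iota_{e_j}.$$
Then $D$ is an $S$-linear derivation with $D^2=0$, independent of the bases. Write $\mathcal H(U)$ for the cohomology of $C(U)$, a graded $S$-algebra. By construction,
$$C(U)/(u_1,\dots,u_n)=(B(U),d). \tag{1}$$

For a subcomplex $L\subset K$, make $\mathbb R[L]$ an $S$-algebra by $u\mapsto\sum_i u(a_i)v_i$. For a face $I$, write $\mathbb R[I]=\mathbb R[v_i:i\in I]$ for the face ring of the simplex $I$. The *restriction* maps between face rings kill the monomials whose supports are no longer faces.

**Lemma 3.** *$\mathcal H(M)\cong\mathbb R[K]$ as graded $S$-algebras.*

*Proof.* *One chart.* Let $F\colon[0,1]\times M_I\to M_I$ be the homotopy of Lemma 1, and let
$$h\alpha=\int_0^1\iota_{\partial_t}F^*\alpha\,dt$$
be its de Rham homotopy operator. Since $F$ is equivariant, $h$ commutes with $G$ and anticommutes with every $\iota_\xi$. It therefore acts on $C(M_I)$ and satisfies $Dh+hD=F_1^*-F_0^*$. Hence $\mathcal H(M_I)\cong\mathcal H(G/G_I)$.

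The invariant forms on the torus $G/G_I$ are closed and form the algebra $\Lambda(\mathfrak g/\mathfrak g_I)^*$. Thus $B(G/G_I)=\Lambda N_I$, where
$$N_I=\bigl(\mathfrak g/(\mathfrak g_I+\mathfrak f)\bigr)^*=\{u\in V^*: u(a_i)=0\text{ for all }i\in I\}.$$
So $C(G/G_I)=S\otimes\Lambda N_I$, with $D(1\otimes u)=-u\otimes1$ for $u\in N_I$. This is the Koszul complex of a basis of $N_I$, and its cohomology is $S/(N_I)$. By (F), the map $S\to\mathbb R[I]$ is onto with kernel $(N_I)$. We obtain an $S$-algebra isomorphism
$$\mathcal H(M_I)\cong\mathbb R[I]. \tag{2}$$
These isomorphisms commute with restriction to smaller faces, since there is at most one $S$-algebra map between two quotients of $S$.

*Gluing.* For a subcomplex $L\subset K$, put $M_L=\bigcup_{I\in L}M_I$. The ring $\mathbb R[L]$ has as a basis the monomials whose supports lie in $L$. It is therefore the ring of families $(f_I\in\mathbb R[I])_{I\in L}$ compatible with restriction. By (2), restricting classes to the charts defines an $S$-algebra map
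$$\rho_L\colon\mathcal H(M_L)\to\mathbb R[L],$$
natural in $L$. We prove that it is bijective by induction on the number of faces of $L$.

If $L$ has just one maximal face, this is (2). Otherwise write $L=L_1\cup L_2$ with proper subcomplexes $L_1,L_2$, and put $L_0=L_1\cap L_2$. Then $M_{L_1}\cap M_{L_2}=M_{L_0}$. Multiplication by invariant functions preserves $B$, so a $G$-invariant partition of unity gives the Mayer–Vietoris exact sequence
$$0\to C(M_L)\to C(M_{L_1})\oplus C(M_{L_2})\to C(M_{L_0})\to0 .$$
By induction, the map to $C(M_{L_0})$ induces on cohomology the difference of restrictions
$$\mathbb R[L_1]\oplus\mathbb R[L_2]\to\mathbb R[L_0].$$
The monomial bases show that this map is onto, with kernel $\mathbb R[L]$. So the connecting maps vanish and $\rho_L$ is bijective. Take $L=K$. ∎

### Step 4. The variables form a regular sequence

**Lemma 4.** *There is a basis $u_1,\dots,u_n$ of $V^*$ such that $u_k$ acts injectively on $\mathbb R[K]/(u_1,\dots,u_{k-1})$ for $1\le k\le n$.*

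*Proof.* We may assume $n\ge1$. Choose the basis so that
$$\det\bigl(u_s(a_i)\bigr)_{1\le s\le|I|,\ i\in I}\ne0\qquad\text{for every nonempty }I\in K.$$
This is possible because, by (F), these finitely many determinants are nonzero polynomials in $(u_1,\dots,u_n)$. Each $\mathbb R[I]$ is then the polynomial ring on the images of $u_1,\dots,u_{|I|}$.

Put $P_{n+1}=\mathbb R[K]$ and $P_j=\bigoplus_{I\in K,\,|I|=j}\mathbb R[I]$ for $0\le j\le n$. These form a complex of $S$-modules
$$0\to P_{n+1}\to P_n\to\dots\to P_0\to0 . \tag{3}$$
The maps are signed restrictions. For $P_{n+1}\to P_n$ the signs are those of the fundamental cycle of the sphere $K$. For the other maps they are those of the simplicial boundary.

*The complex (3) is exact.* As a complex of vector spaces it splits into one summand for each monomial. For a monomial with support $T\in K$, the summand consists of $\mathbb R$ followed by the simplicial chain complex on the faces containing $T$.

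If $T=\varnothing$, this chain complex is the augmented chain complex of the sphere. Otherwise it is the relative chain complex of $(K,K')$, where $K'=\{I\in K:T\not\subset I\}$. Radial projection from an interior point $x$ of $T$ deformation retracts $S^{n-1}\setminus\{x\}$ onto $K'$, so $K'$ is contractible. In both cases the homology is a single copy of $\mathbb R$, spanned by the fundamental cycle, and the initial $\mathbb R$ maps isomorphically onto it.

*Induction.* For $1\le k\le n$, let $E_k$ be the complex
$$0\to P_{n+1}\to\dots\to P_k\to0$$
reduced modulo $(u_1,\dots,u_{k-1})$. We claim that
$$H_j(E_k)=0\quad\text{for } j>k. \tag{4}$$
For $k=1$ this follows from the exactness of (3).

Assume (4) for some $k\le n$. For $k\le j\le n$, the degree $j$ term of $E_k$ is a sum of polynomial rings $\mathbb R[u_k,\dots,u_j]$, so $u_k$ acts injectively on it. By (4), the degree $n+1$ term $\mathbb R[K]/(u_1,\dots,u_{k-1})$ embeds in the degree $n$ term. Hence $u_k$ acts injectively on it too, which is the assertion of the lemma for $k$.

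We thus have a short exact sequence
$$0\to E_k\xrightarrow{\,u_k\,}E_k\to E_k/u_kE_k\to0 .$$
Its long exact sequence gives $H_j(E_k/u_kE_k)=0$ for $j>k+1$. If $k<n$, deleting the degree $k$ term of $E_k/u_kE_k$ yields $E_{k+1}$ and does not affect these groups. This proves (4) for $k+1$. ∎

### Step 5. Setting the variables to zero

Take the basis of Lemma 4 and put $C_k=C(M)/(u_1,\dots,u_k)$. We show by induction on $k$ that
$$H^*(C_k)\cong\mathbb R[K]/(u_1,\dots,u_k)\quad\text{as graded $S$-algebras.} \tag{5}$$
The case $k=0$ is Lemma 3.

Let $k\ge1$. Since $C_{k-1}=\mathbb R[u_k,\dots,u_n]\otimes B(M)$, the sequence
$$0\to C_{k-1}\xrightarrow{\,u_k\,}C_{k-1}\to C_k\to0$$
is exact. By the induction hypothesis and Lemma 4, $u_k$ acts injectively on $H^*(C_{k-1})$. So the connecting maps vanish, and $H^*(C_{k-1})\to H^*(C_k)$ is onto with kernel $u_kH^*(C_{k-1})$. This map is a homomorphism of graded $S$-algebras, which proves (5).

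Finally, Lemma 2, equation (1), and (5) with $k=n$ give
$$H^*_{\rm bas}(M)\cong H^*(B(M))=H^*(C_n)\cong\mathbb R[K]\Big/\Big(\sum_{i=1}^m u(a_i)\,v_i:u\in V^*\Big).$$
This proves the theorem. ∎

**Remark.** Steps 2–5 use only (F) and an invariant open cover with $M_I\cap M_{I'}=M_{I\cap I'}$ that satisfies the conclusion of Lemma 1. These properties of the cover do not involve $\mathfrak f$. So on the same manifold $M$, the formula holds for the foliation defined by any subspace $\mathfrak f'\subset\mathfrak g$ of codimension $n$ that meets every $\mathfrak g_I$ trivially. One takes $V=\mathfrak g/\mathfrak f'$ and lets $a_i$ be the image of $\lambda_i$. The projected cones need not form a fan.
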